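\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\ST}{\mathbf{E}_{\mathrm{ST}}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{The exact Order of the Supnorm of almost all Modular Forms of half-integral Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that almost all Hecke eigenforms of half-integral weight $k$ in the Kohnen plus space of level $4$ have supnorm of exact order $k^{\frac14}$, attained at height $k(\log k)^{-\frac12+o(1)}$. We also determine the tail exponent of the supnorm and give an asymptotic formula for its mean square, which has order $k^{\frac12}\log\log k$.
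\end{abstract}
\maketitle

\section{Introduction}

Since the work of Iwaniec--Sarnak \cite{IS95} one would like to know the true size of the supremum of an $L^2$-normalised Hecke eigenform. For a holomorphic form of weight $k$ write $\|f\|_\infty=\sup_{z\in\BH}y^{\frac k2}|f(z)|$. In integral weight and level one Xia \cite{Xia07} found $\|f\|_\infty=k^{\frac14+o(1)}$. In half-integral weight the Fourier coefficients are square roots of central $L$-values, and much less is known. Steiner \cite{Ste15} proved $\|f\|_\infty\ll k^{\frac37+\epsilon}$, and $\|f\|_\infty\ll k^{\frac14+\epsilon}$ under the Lindel\"of hypothesis. He also showed that the mean square of $\|f\|_\infty$ is $\gg k^{\frac12}$. His lower bound for a single form involves central values, which may be small.

The bound $k^{\frac14+\epsilon}$ for \emph{every} form implies the Lindel\"of hypothesis for central values in the weight aspect. We do not prove it, and we do not improve the exponent $\frac37$ for every form. We settle the question for almost all forms, with no hypothesis and with no loss of $k^\epsilon$ or of logarithms.

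Let $\CB_K$ be the union of the orthonormal Hecke bases of the Kohnen plus spaces $S_k^+(\Gamma_0(4)^\star)$ with $K\le k-\frac12\le 2K$. We say that \emph{almost all} $f\in\CB_K$ have a property if it fails for $o(|\CB_K|)$ of them as $K\to\infty$. Throughout, $\psi=\psi(K)$ is any function tending to infinity.

\begin{thm}\label{thm:1}
Almost all $f\in\CB_K$ satisfy
$$
\psi^{-1}k^{\frac14}\le\|f\|_\infty\le\psi\,k^{\frac14}.
$$
Moreover, for $\epsilon>0$, $K\ge K_0(\epsilon)$ and $1\le x\le(\log K)^{\frac1{10}}$ we have
$$
x^{-2-\epsilon}\ll_\epsilon\frac{|\{f\in\CB_K:\|f\|_\infty>xk^{\frac14}\}|}{|\CB_K|}\ll_\epsilon x^{-2+\epsilon}.
$$
\end{thm}

So $\psi$ cannot be replaced by a constant in the upper bound. We can also say what the supremum is and where it is attained. Let $F$ be the Shimura lift of $f$, with normalised Hecke eigenvalues $\lambda(n)$. Call $D$ \emph{admissible} if it is a fundamental discriminant with $(-1)^{k-\frac12}D>0$, and put
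$$
\rho_D=\max\Big\{1,\tfrac14\big(\lambda(2)-\chi_D(2)/\sqrt2\big)^2\Big\}.
$$
As in \cite{Ste15}, $W_4$ and $V_4$ are the scaling elements of the cusps $0$ and $\frac12$.

\begin{thm}\label{thm:2}
Almost all $f\in\CB_K$ satisfy
$$
\|f\|_\infty^2=(1+o(1))\frac{\sqrt{\pi k/2}}{L(\sym^2F,1)}\ \sup_{D\text{ admissible}}\rho_D\frac{L(F,\chi_D,\frac12)}{|D|}.
$$
They also satisfy $y^{\frac k2}|(f|_k\xi)(z)|=o(k^{\frac14})$, uniformly for $\xi\in\{I,W_4,V_4\}$ and for all $z$ with $y\ge\frac{\sqrt3}8$ and
$$
\Big|\log\frac{y\sqrt{\log k}}{k}\Big|\ge\psi\sqrt{\log\log k}.
$$
\end{thm}

In particular, on compact sets almost all forms are smaller than the bound which \cite{Ste15} derives from the Lindel\"of hypothesis.

The exponent $\frac14$ arises differently than in integral weight, where the first Fourier coefficient produces it. Here any one Fourier term is $o(k^{\frac14})$ for almost all forms. Put $V=\log\log K$. By the conjecture of Keating--Snaith \cite{KS00}, $\log L(F,\chi_D,\frac12)$ should be Gaussian with mean $-\frac V2$ and variance $V$. The event $L(F,\chi_D,\frac12)>x|D|$ then has probability about $(x|D|\sqrt V)^{-1}$ if $\log|D|=\frac V2+O(\sqrt V)$, and these probabilities add up to about $\frac1x$. This tail is not integrable, so the mean square is larger than the typical value.

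\begin{thm}\label{thm:3}
As $K\to\infty$ we have
$$
\frac1{|\CB_K|}\sum_{f\in\CB_K}\frac{\|f\|_\infty^2}{\sqrt k}\sim\frac{18}{\pi^4}\sqrt{\frac\pi2}\;\bar\rho\,\log\log K,
$$
where
$$
\bar\rho=\frac13\sum_{\chi\in\{-1,0,1\}}\int_{-2}^2\frac{\max\{1,\frac14(t-\chi/\sqrt2)^2\}}{1-\chi t/\sqrt2+\chi^2/2}\,\frac{\sqrt{4-t^2}}{2\pi}\,dt.
$$
\end{thm}

The proofs have two parts. Away from the cusps we bound a fourth moment; in integral weight the averaged fourth moment was evaluated by Khan \cite{Kha12}. We use Kohnen's formula, which expresses a product of two coefficients through closed geodesics, and the count behind Linnik's basic lemma \cite{ELMV12}. To pass from $O(k^{\frac14})$ to $o(k^{\frac14})$ we exploit that the mass of the coefficients lies on a sparse set. This idea comes from the work of Lester--Radziwi{\l}{\l} \cite{LR20} on quantum unique ergodicity.

Near the cusps we need large deviation estimates that are sharp up to a constant, and their approximate independence for two discriminants. Sharp upper bounds of this kind were proved in other families by Arguin--Bailey \cite{AB23} and Creighton \cite{Cre25}, following Radziwi{\l}{\l}--Soundararajan \cite{RS15}. Mollified moments in our family were studied by J\"a\"asaari \cite{Jaa26}. As there and in \cite{BELP}, we compare with a random model. In place of an iterated mollifier we use a single Dirichlet polynomial whose coefficients depend on the number of prime factors.

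\section{Notation and Preliminaries}

Put $\kappa=k-\frac12$ and $\Gamma=\mathrm{PSL}_2(\BZ)$. Inner products are normalised as in \cite{Ste15}. We take $f$ with real Fourier coefficients $\widehat f(n)$ and $\langle f,f\rangle=1$. The lift $F$ has weight $2\kappa$ and first coefficient $1$. We abbreviate
$$
L_D=L(F,\chi_D,\tfrac12),\qquad\CL=L(\sym^2F,1),\qquad V=\log\log K.
$$
The letters $D,D'$ always denote admissible discriminants. We write $L^{(P)}(s,\chi)$ for a Dirichlet $L$-function without its Euler factors at $p\le P$. The parameter $K$ is large in terms of all fixed parameters. As we use Siegel's theorem, this is not effective.

Define $c(n)$ by
$$
\widehat f(n)=\Big(\frac{\pi(4\pi)^k}{2\Gamma(k)\CL}\Big)^{\frac12}c(n)n^{\frac{k-1}2}.
$$
The Kohnen--Zagier formula and the Hecke relations \cite{KZ81}, together with Rankin's formula $\langle F,F\rangle=\frac2\pi(4\pi)^{-2\kappa}\Gamma(2\kappa)\CL$, give
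\begin{equation}\label{eq:KZ}
c(|D|)^2=L_D,\qquad c(|D|m^2)=c(|D|)b_D(m),\qquad b_D(m)=\sum_{d|m}\frac{\mu(d)\chi_D(d)}{\sqrt d}\lambda\Big(\frac md\Big).
\end{equation}
All other $c(n)$ vanish. Deligne's bound gives $|b_D(p^j)|\le p^j$ unless $p^j\in\{2,4\}$. From $b_D(4)=\lambda(2)b_D(2)-1$ and $\lambda(2)b_D(2)\ge-\frac18$ we get $|b_D(4)|\le\max\{4,2|b_D(2)|\}$. Hence
\begin{equation}\label{eq:rho}
\max_m\frac{b_D(m)^2}{m^2}=\rho_D\le2.
\end{equation}

Let $G=\mathrm{PSL}_2(\BR)$ and $a_t=\mathrm{diag}(e^{t/2},e^{-t/2})$. Let $\phi_F$ be the function $g\mapsto j(g,i)^{-2\kappa}F(gi)$, scaled to have norm $1$ in $L^2(\Gamma\backslash G)$. A class $Q$ of integral binary quadratic forms of positive non-square discriminant defines a closed $a_t$-orbit in $\Gamma\backslash G$. Let $\nu_Q$ be its length measure. For $D\ne D'$ and $r\ge1$ put
$$
\nu_{D,D',r}=(DD'r^2)^{-\frac14}\sum_{\operatorname{disc}Q=DD'r^2}\omega_D(Q)\nu_Q.
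$$
The sum includes imprimitive classes. The genus character is $\omega_D(Q)=\chi_D(n)$ if $Q$ represents an integer $n$ coprime to $D$, and $\omega_D(Q)=0$ otherwise.

\begin{prop}\label{prop:kohnen}
There is $\gamma_f$, depending only on $f$, with $|\gamma_f|^2\asymp k^{\frac12}\CL$ and
$$
c(|D|)c(|D'|r^2)=\gamma_f\,\nu_{D,D',r}(\phi_F).
$$
\end{prop}
\begin{proof}
Theorem 3 of \cite{Koh85} states that
$$
\widehat f(|D|)\widehat f(|D'|r^2)=\pm\frac{2^\kappa}{\langle F,F\rangle}\sum_Q\omega_D(Q)\int_{C_Q}F(z)Q(z,1)^{\kappa-1}dz,
$$
where $C_Q$ is the closed geodesic of $Q$ and the sign depends only on $\kappa$. Parametrising $C_Q$ by arc length gives the claim with $|\gamma_f|=(2\pi)^\kappa\Gamma(\kappa)^{-1}\langle F,F\rangle^{\frac12}$, up to a constant from the Haar measure. Now apply Stirling's formula.
\end{proof}

\begin{lem}\label{lem:linnik}
Let $\Delta_1,\Delta_2>0$ and $t$ be integers with $t^2\ne\Delta_1\Delta_2$, and let $e^2$ be the largest square dividing $(\Delta_1,2t,\Delta_2)$. The number of $\Gamma$-orbits of pairs of integral forms with $\operatorname{disc}(xQ_1+yQ_2)=\Delta_1x^2+2txy+\Delta_2y^2$ is $\ll_\epsilon e(\Delta_1+\Delta_2+|t|)^\epsilon$.
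\end{lem}
\begin{proof}
This is the bound for representations of a binary form by a ternary form in \cite[Section 3]{ELMV12}.
\end{proof}

Fix a parity of $\kappa$, and with it the sign of $D$. Fix a smooth non-zero function $\Phi\ge0$ supported in $[\frac12,3]$. Let $\BP$ be the probability measure on the forms of this parity which gives $f$ a mass proportional to $\Phi(\kappa/K)\omega_F$, where $\omega_F=\frac{2\pi^2}{(2\kappa-1)\CL}$. Each form has mass $\ll K^{-2}\CL^{-1}$. We write $\BE$ for the expectation and $\|Z\|_4=(\BE|Z|^4)^{\frac14}$ for a random variable $Z$.

\begin{prop}\label{prop:known}
We have $\BE\,\CL^r\ll_r1$ for every $r\in\BZ$, and $\BE\,L_D^2\ll_\epsilon K^\epsilon$ for $|D|\ll K$.
\end{prop}
\begin{proof}
For the first bound see \cite[Section 6]{LW06}. For the second, the approximate functional equation has length at most $K^{2+\epsilon}$. Separate $\kappa$ by Mellin inversion and apply the large sieve $\BE|\sum_{n\le N}a_n\lambda(n)|^2\ll N^\epsilon(1+NK^{-2})\sum|a_n|^2$ of \cite[Theorem 2]{DI82}.
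\end{proof}

\begin{prop}\label{prop:moments}
For $|D|,|D'|\le K^{\frac1{100}}$ and $l\le K^{\frac1{10}}$ we have, up to errors $O(K^{-\frac25})$,
$$
\BE\,\lambda(l)=\delta_{l,1},\qquad\BE\,L_D\lambda(l)=\frac{2\chi_D(l)}{\sqrt l},
$$
$$
\BE\,L_DL_{D'}\lambda(l)=4\Res_{s=0}\frac{\mathcal G(s)}s\,L(1+2s,\chi_D\chi_{D'})\frac{(\chi_D*\chi_{D'})(l)}{l^{\frac12+s}}.
$$
Here $\mathcal G$ does not depend on $l$, is holomorphic and $O(1)$ on $|s|\le1/\log K$, and $\mathcal G(0)=1$. In particular $\BE\,L_D^2\ll\log K$.
\end{prop}
\begin{proof}
The first two formulas follow from the approximate functional equation and Petersson's formula, in which all Bessel functions are exponentially small.

For the third we include the other parity of $\kappa$, for which $L_DL_{D'}=0$. This accounts for a factor $2$. For both parities
$$
L_DL_{D'}=\frac2{2\pi i}\int_{(1)}L(F,\chi_D,\tfrac12+s)L(F,\chi_{D'},\tfrac12+s)\,\mathcal G_\kappa(s)\frac{ds}s,\qquad
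\mathcal G_\kappa(s)=\Big(\frac{DD'}{4\pi^2}\Big)^s\frac{\Gamma(\kappa+s)^2}{\Gamma(\kappa)^2}e^{s^2}.
$$
The product of the two $L$-functions is $L(1+2s,\chi_D\chi_{D'})\sum_n\lambda(n)(\chi_D*\chi_{D'})(n)n^{-\frac12-s}$, and only $n\le K^{2.1}$ matters. If $g$ is supported on $\kappa\asymp K$ with $g^{(j)}\ll_jK^{-0.9j}$ and $nl\le K^3$, then
$$
\sum_\kappa g(\kappa)\sum_F\omega_F\lambda(n)\lambda(l)=\delta_{n,l}\sum_\kappa g(\kappa)+O(K^{-100}).
$$
Indeed, the off-diagonal terms contain $\sum_\kappa(-1)^\kappa g(\kappa)J_{2\kappa-1}(x)$ with $x\ll K^{\frac32}$. In $J_\nu(x)=\int_0^1e(\nu t)e^{-ix\sin2\pi t}dt$ the sum over $\kappa$ confines $t$ to within $K^{-0.8}$ of $\frac14$ or $\frac34$. There $x\sin2\pi t$ has derivative $O(K^{0.7})$, and we integrate by parts. For $x\le K^{\frac12}$ the power series suffices.

So only $n=l$ remains. Let $\mathcal G$ be the average of $\mathcal G_\kappa$ with weights $\Phi(\kappa/K)$, and move the contour to $\re s=-\frac14$.
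\end{proof}

\begin{lem}\label{lem:burgess}
Let $P\ge2$, $X\ge X_0(P)$ and $|D|\le X^{1.01}$. Let $\mathcal J\subseteq[-X,X]$ be an arithmetic progression of $J\ge X^{0.46}$ integers whose difference has no prime factor larger than $P$. Then, with an absolute constant,
$$
\sum_{D'\in\mathcal J,\ D'\ne D}|L^{(P)}(1,\chi_D\chi_{D'})-1|^2\ll JP^{-\frac12}.
$$
\end{lem}
\begin{proof}
By Burgess \cite{Bur86}, the sum of a non-principal character of any modulus $Q$ over $N$ consecutive integers is $\ll N^{\frac23}Q^{\frac19+\epsilon}$. Hence, for some $\delta>0$,
$$
L^{(P)}(1,\chi_D\chi_{D'})-1=\sum_n\frac{\chi_D(n)}n\Big(\frac{D'}n\Big)+O_P(X^{-\delta}),
$$
where $1<n\le X^{0.68}$ has no prime factor $\le P$. Extend the sum over $D'$ to all of $\mathcal J$ and open the square. The pairs with $nn'$ a square give at most $J\sum_{m>P}\tau(m^2)m^{-2}\ll JP^{-\frac12}$. The others give $O(JX^{-\delta})$ by Burgess' bound, since $0.46>1.36/3$.
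\end{proof}

\section{Proof of Theorems}

Put $w_k(t)=(te^{1-t})^{\frac k2}$. The Fourier expansion reads $y^{\frac k2}f(z)=\alpha_f\Sigma(\frac k{4\pi y},x)$, where
\begin{equation}\label{eq:sigma}
\Sigma(N,x)=\sum_n\frac{c(n)}{\sqrt n}w_k\Big(\frac nN\Big)e(nx),\qquad2\alpha_f^2=\big(1+O(k^{-1})\big)\frac{\sqrt{\pi k/2}}{\CL}.
\end{equation}
By \cite[Lemma 1]{Ste15}, $y^{\frac k2}|f|_kW_4|$ and $y^{\frac k2}|f|_kV_4|$ equal $\sqrt2\alpha_f$ times the absolute value of the part of $\Sigma(\frac k{\pi y},x')$ with $n$ even, respectively odd, for a suitable $x'$. These parts are $\frac12(\Sigma(N,x')\pm\Sigma(N,x'+\frac12))$. By \cite[(3.1)]{Ste15} it suffices to take $y\ge\frac{\sqrt3}8$ at the three cusps, so that $N\le2k$. Define
$$
Y_D=\frac{\rho_DL_D}{|D|},\qquad\CM=\max_{|D|\le K^{1/2}}Y_D,\qquad\CR=\sup_{K^{1/3}\le N\le2k}\ \sup_x|\Sigma(N,x)|.
$$
The $c(n)$ are polynomially bounded in $n$ and $k$. So for $N\le K^{\frac13}$ all terms of $\Sigma$ except the one nearest to $N$ are negligible. Conversely, taking $N=n$ and integrating over $x$ isolates any single term. With \eqref{eq:rho} we obtain
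\begin{equation}\label{eq:reduce}
\CM\le\sup_DY_D\le\frac{\|f\|_\infty^2}{2\alpha_f^2}\le\max\{\CM,\CR^2\}+O(K^{-1}).
\end{equation}
We first bound $\CR$. Then we bound $\CM$ from above and from below, and finally we deduce the theorems.

\subsection{Bounding the Fourier expansion}

Fix $P\ge2$, let $q$ be the product of the odd primes $p\le P$, and put
$$
u_D=\prod_{p|q}\Big(1-\frac{\chi_D(p)\lambda(p)}{2\sqrt p}\Big)>0.
$$
This depends on $D$ only modulo $q$.

\begin{prop}\label{prop:sieve}
Let $K^{\frac12}\le X\ll K$ and $H=\lceil XK^{-\frac12}\rceil$. Let $I\subseteq[\frac X2,4X]$ consist of at most $H$ consecutive integers, and let $0<h<H$ with $q|h$. Then for real $|a_D|\le1$ we have
$$
\BE\Big|\sum_Da_Du_Dc(|D|)c(|D'|)\Big|^2\ll(\log P)^{-\frac34}\sum_D\Big(\frac{|D|}{\varphi(|D|)}\Big)^4L^{(P)}(1,\chi_D\chi_{D'})+HK^{-\frac13}.
$$
Both sums run over the pairs with $|D|\in I$ and $|D'|=|D|+h\in I$. The implied constant does not depend on $P$.
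\end{prop}

\begin{proof}
Let $q_D=q/(q,D)$. For $p|q_D$ we have $\chi_D(p)=\chi_{D'}(p)=\pm1$, and the factor of $u_D$ at $p$ equals $1-\frac1{2p}-\frac{\chi_D(p)}{2\sqrt p}b_{D'}(p)$. So Proposition \ref{prop:kohnen} gives $u_Dc(|D|)c(|D'|)=\gamma_f\sigma_D(\phi_F)$, where
$$
\sigma_D=\sum_{r|q_D}\prod_{p|r}\Big(-\frac{\chi_D(p)}{2\sqrt p}\Big)\prod_{p|q_D/r}\Big(1-\frac1{2p}\Big)\nu_{D,D',r}.
$$
With $\sigma=\sum a_D\sigma_D$, the left-hand side is $\ll K^{-\frac32}\sum_F|\sigma(\phi_F)|^2$, summed over $\frac K2\le\kappa\le3K$.

\emph{Bessel's inequality.} Let $R_g$ denote right translation. The function $g\mapsto\sigma(R_g\phi_F)$ is left invariant under $a_t$, and it is $j(g,i)^{-2\kappa}$ times a holomorphic function of $gi$. Hence
$$
\sigma(R_g\phi_F)=\sigma(\phi_F)\,j(g,i)^{-2\kappa}(gi/i)^{-\kappa}.
$$
Let $\varpi$ be the uniform probability density on the ball of radius $\delta/K$ around the identity of $G$, and put $v_F=\int_0^1R_{a_t}\phi_F\,dt$. Writing $ga_t=a_t(a_{-t}ga_t)$ we find
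$$
\int_G\varpi(g)\sigma(R_gv_F)\,dg=(1+O(\delta))\sigma(\phi_F).
$$
Fix $\delta$ small. The $v_F$ lie in distinct irreducible representations, so they are orthogonal. Also $\|v_F\|^2\le\int_\BR\cosh(t/2)^{-2\kappa}dt\ll K^{-\frac12}$. Bessel's inequality, applied to the density of $\sigma*\varpi$, bounds the left-hand side of the proposition by a constant times
\begin{equation}\label{eq:pairs}
K^{-2}\iint\sum_{\gamma\in\Gamma}\Omega(g_1^{-1}\gamma g_2)\,d\sigma(g_1)\,d\sigma(g_2).
\end{equation}
Here $\Omega=\varpi*\varpi$ satisfies $0\le\Omega\ll K^3$ and is supported within $O(K^{-1})$ of the identity. We unfold \eqref{eq:pairs} into a sum over $\Gamma$-orbits of pairs of oriented geodesics in $\BH$. Write $DD'=\Delta_0e^2$ with $\Delta_0$ fundamental. Then $e$ divides $(D,D')=(D,h)$.

\emph{Distinct geodesics.} Let $g_1a_s$ and $g_2a_{s'}$ be distinct, and let them come from forms of discriminants $\Delta_1,\Delta_2\asymp_PX^2$. Let $\beta,\beta'$ be the off-diagonal entries of $g_1^{-1}g_2$. The integer $t$ of Lemma \ref{lem:linnik} is $(1+2\beta\beta')\sqrt{\Delta_1\Delta_2}$. A non-zero contribution forces $\beta\beta'\ll K^{-2}$, which leaves $O_P(1)$ values of $t$.

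If $\beta\beta'=0$, the geodesics would share one endpoint, and by Galois conjugation both. So $t^2-\Delta_1\Delta_2$ is a non-zero integer and $|\beta\beta'|\gg_PK^{-4}$. On the support of $\Omega(a_{-s}g_1^{-1}g_2a_{s'})$, therefore, $s-s'$ lies in an interval of length $O(K^{-1})$ and $s+s'$ in one of length $O(\log K)$. The integral over $s,s'$ is thus $\ll K^2\log K$. By Lemma \ref{lem:linnik} these pairs contribute to \eqref{eq:pairs} at most
$$
\ll_{P,\epsilon}\frac{K^\epsilon}X\sum_{|D_1|,|D_2|\in I}(D_1,h)\ll\frac{K^{2\epsilon}H^2}X\ll HK^{-\frac12+2\epsilon}.
$$

\emph{Equal geodesics.} As $\int\Omega(a_t)dt\ll K^2$, these contribute $\ll\sum_Cw(C)^2\ell(C)$. Here $C$ runs over closed orbits, $\ell(C)$ is the length and $w(C)$ is the coefficient of $C$ in $\sigma$.

Different $D$ have different $\Delta_0$, so the $\sigma_D$ have disjoint supports. To see this, suppose that $D_1\ne D_2$ have the same $\Delta_0$. Then $1\ne e_1/e_2=1+O(K^{-\frac12})$. In lowest terms, the product of the numerator and the denominator of $e_1/e_2$ divides $h\ll K^{\frac12}$. Both are then $O(K^{\frac14})$, which is impossible.

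Now fix $D$. An orbit in the support of $\sigma_D$ comes from a primitive form of discriminant $\Delta_0(e's)^2$ with $e'|e$ and $s|q_D$. It occurs in $\nu_{D,D',r}$ only when $s|r$. Since $\omega_D(pQ)=\chi_D(p)\omega_D(Q)$, we get
$$
|w(C)|\le(DD')^{-\frac14}\prod_{p|s}\frac1{2p}\prod_{p|q_D/s}\Big(1-\frac1p\Big).
$$
Every $p|q_D$ has $\chi_{\Delta_0}(p)=1$. By the class number formula, the orbits with a given $s$ have total length
$$
2\sqrt{\Delta_0}\,L(1,\chi_{\Delta_0})\varphi(s)\sum_{e'|e}e'\prod_{p|e'}\Big(1-\frac{\chi_{\Delta_0}(p)}p\Big)\ll\sqrt{DD'}\,\varphi(s)L(1,\chi_D\chi_{D'})\Big(\frac{|D|}{\varphi(|D|)}\Big)^3.
$$
We sum over $s$ and include the Euler factor of $L(1,\chi_D\chi_{D'})$. Each $p|q_D$ then gives
$$
\Big(1-\frac1p\Big)^{-1}\Big(\Big(1-\frac1p\Big)^2+\frac{p-1}{4p^2}\Big)=1-\frac3{4p}.
$$
The product of these factors is $\ll(\log P)^{-\frac34}|D|/\varphi(|D|)$.
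\end{proof}

\begin{prop}\label{prop:bulk}
We have $\BE\,\CR^4\ll1$, and $\CR\to0$ in probability as $K\to\infty$.
\end{prop}

\begin{proof}
Let $N\in[N_0,2N_0]$, where $N_0$ runs over powers of two with $K^{\frac13}\ll N_0\ll K$. Terms with $n\notin[\frac{N_0}2,4N_0]$ are negligible. Write $n=|D|m^2$. Since $\sum_mw_k(|D|m^2/N)\ll1$, the terms with $|D|\le K^{\frac1{20}}$ contribute $\ll K^{-\frac16+\epsilon}\sum_{|D|\le K^{1/20}}L_D^{1/2}$. By Proposition \ref{prop:known} this has norm $\|\cdot\|_4\ll K^{-\frac1{10}}$.

In the other terms we open $b_D(m)$ by \eqref{eq:KZ}. Put $X=N_0/m^2\gg K^{\frac1{20}}$, and split $[\frac X2,4X]$ into $O(X/H)$ intervals $I$ of $H=\lceil XK^{-\frac12}\rceil$ integers, the last possibly shorter. On the integers of $I$ we can write $(X/n)^{\frac12}w_k(nm^2/N)$ as a superposition of characters $e(nx')$, with total mass $O(1)$ after summing over $I$. For $H=1$ this is clear. Otherwise it follows by Fourier inversion with a smooth cutoff, since the $j$-th derivative of this function is $\ll H^{-j}(1+|n-Nm^{-2}|/H)^{-2}$. Hence the remaining part of $\CR$ is
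\begin{equation}\label{eq:Rsum}
\ll\sum_{N_0}\sum_m\frac{\tau(m)}m\sum_{d|m}Z_d\Big(\frac{N_0}{m^2}\Big),\qquad Z_d(X)=X^{-\frac12}\max_I\sup_x\Big|\sum_{\substack{|D|\in I\\|D|>K^{1/20}}}\chi_D(d)c(|D|)e(|D|x)\Big|.
\end{equation}

Split the inner sum into classes $D\equiv a$ modulo $q$ and apply Cauchy--Schwarz with the weights $u_a$. Its square is then at most
$$
qU^2\Big(C_0+2\sum_{0<h<H,\ q|h}|C_h|\Big),\qquad U^2=\frac1q\sum_{a\bmod q}u_a^{-1}.
$$
Here $C_0=\sum_{|D|\in I}u_DL_D$, and $C_h$ is a sum as in Proposition \ref{prop:sieve}, independent of $x$. Thus
$$
\BE\Big(\frac{Z_d(X)}U\Big)^4\ll X^{-2}\sum_I\Big(q^2\,\BE\,C_0^2+qH\sum_{0<h<H,\ q|h}\BE\,C_h^2\Big).
$$
Proposition \ref{prop:known} gives $\BE\,C_0^2\ll_PH^2K^\epsilon$.

For $X\le K^{0.95}$ we use this with $P=2$, so that $U=1$, and bound the values at $1$ by $\log K$. We get $\BE\,Z_d(X)^4\ll K^\epsilon H^2/X\ll K^{-\frac1{20}+\epsilon}$. For $X>K^{0.95}$ we have $H\gg X^{0.47}$. Lemma \ref{lem:burgess} then gives $\sum_hL^{(P)}(1,\chi_D\chi_{D'})\ll H/q$ for each $D$, and therefore
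$$
\BE\Big(\frac{Z_d(X)}U\Big)^4\ll(\log P)^{-\frac34}\frac XK.
$$
The sum $\sum_{N_0}\sum_m\tau(m)^2m^{-1}(N_0/m^2K)^{\frac14}$ is bounded. So \eqref{eq:Rsum} yields
$$
\CR\le\CR_0+U\CR_1,\qquad\|\CR_0\|_4\ll K^{-\frac1{100}},\qquad\|\CR_1\|_4\ll(\log P)^{-\frac3{16}}.
$$
Taking $P=2$ proves the first claim. For the second note that
$$
U\le\prod_{p|q}\Big(1-\frac{\lambda(p)^2}{4p}\Big)^{-\frac12}\ll(\log P)^{\frac18}\exp\Big(\frac18\sum_{p|q}\frac{\lambda(p^2)}p\Big).
$$
The last sum has second moment $O(1)$ by Proposition \ref{prop:moments}. Since $\frac18<\frac3{16}$, the claim follows on letting $K\to\infty$ and then $P\to\infty$.
\end{proof}

\subsection{Large deviations}

By Propositions \ref{prop:known} and \ref{prop:moments},
\begin{equation}\label{eq:largeD}
\BE\sum_{\log^2K<|D|\le K^{1/2}}Y_D^2\ll\frac1{\log K}.
\end{equation}
From now on $|D|,|D'|\le\log^2K$. Fix $P\ge2$ and $0<\eta\le\frac1{100}$, and put $\theta=\eta+P^{-\frac18}$. Implied constants do not depend on $P$ and $\eta$ unless indicated. Let $\mathcal P$ be the set of primes in $(P,K^\eta]$. Let $L_{D,p}(s)$ be the Euler factor of $L(F,\chi_D,\frac12+s)$ at $p$, and put
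$$
\widetilde L_D=L_D\prod_{p\le P}L_{D,p}(0)^{-1}\asymp_PL_D,\qquad E_D(s)=\prod_{p\in\mathcal P}L_{D,p}(s),\qquad V_D=\sum_{p\in\mathcal P,\ p\nmid D}\frac1p=V+O(\log V).
$$
We write $\ST$ for the expectation when the $\lambda(p)$ are replaced by independent Sato--Tate variables. The $\lambda(n)$ are then orthonormal.

Call $Q=\sum q_l\lambda(l)$ \emph{short} if $l\le K^{\frac1{12}}$ has all its prime factors in $\mathcal P$ and $\sum|q_l|\le K^{\frac16}$. For short $Q$ and $D\ne D'$, Proposition \ref{prop:moments} gives, up to errors $O(K^{-\frac15})$,
\begin{equation}\label{eq:transfer}
\begin{gathered}
\BE\,Q=\ST\,Q,\qquad\BE\,\widetilde L_DQ=2\,\ST\,E_D(0)Q,\\
\BE\,\widetilde L_D\widetilde L_{D'}Q=(4+o(1))\,\ST\,E_D(0)E_{D'}(0)Q,\qquad\BE\,\widetilde L_D^2Q\ll_\eta\max_{|s|=1/\log K}|\ST\,E_D(s)^2Q|.
\end{gathered}
\end{equation}
The third formula uses $L^{(K^\eta)}(1,\chi_D\chi_{D'})=1+o(1)$, which follows from the Siegel--Walfisz theorem. The fourth uses Cauchy's formula and $\zeta^{(K^\eta)}(1+2s)\ll\eta^{-1}$ on the circle.

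We now construct a Dirichlet polynomial that imitates $\widetilde L_D^{\,z}$. Fix a real function $W$ supported in $[-\frac1{50},\frac1{50}]$ with $W(0)=1$, such that $W(u)=\int\widehat W(\xi)e^{-i\xi u}d\xi$ with $\widehat W(\xi)\ll e^{-\sqrt{|\xi|}}$. A suitable Gevrey bump has this property. With $\binom z2=\frac12z(z-1)$ put
\begin{equation}\label{eq:ND}
\begin{aligned}
N_D(z)&=e^{\binom z2V_D}\sum_{p|n\Rightarrow p\in\mathcal P}\mu(n)^2z^{\omega(n)}\frac{\chi_D(n)\lambda(n)}{\sqrt n}W\Big(\frac{\log n}{\log K}\Big)\\
&=e^{\binom z2V_D}\int_\BR\widehat W(\xi)\prod_{p\in\mathcal P}\Big(1+\frac{z\chi_D(p)\lambda(p)}{p^{\frac12+i\xi/\log K}}\Big)d\xi.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:euler}
Let $R=2+\max|z_i|$, and let $C$ denote a large absolute constant. For $0\le r\le2$, $1\le j\le4$, $|s|\le1/\log K$ and $Z=r+z_1+\dots+z_j$ we have
$$
\ST\,E_D(s)^r\prod_{i\le j}N_D(z_i)=e^{\binom Z2V_D}\big(1+O(\theta e^{CR^8})\big).
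$$
For $D\ne D'$, $Z=1+z_1+z_2$, $Z'=1+z_3+z_4$ and $\Lambda_{D,D'}=\log L^{(P)}(1,\chi_D\chi_{D'})$ we have
$$
\ST\,E_D(0)N_D(z_1)N_D(z_2)\,E_{D'}(0)N_{D'}(z_3)N_{D'}(z_4)=e^{\binom Z2V_D+\binom{Z'}2V_{D'}+ZZ'\Lambda_{D,D'}}\big(1+O(\theta e^{CR^8})\big).
$$
\end{lem}

\begin{proof}
Insert the integral in \eqref{eq:ND}, fix the $\xi_i$, and put $\Xi=1+\sum|\xi_i|$. We have at most six Euler products. The $i$-th has a parameter $z_i$, a character $\chi_i$ and a shift $s_i$, where $z_i=1$ for the factors $E$. Since $\ST\lambda(p^2)=0$ and odd monomials have mean zero, the expectation at $p$ is $1+\alpha_p+\beta_p$ with
$$
\alpha_p=\sum_{i<i'}\frac{z_iz_{i'}\chi_i\chi_{i'}(p)}{p^{1+s_i+s_{i'}}},\qquad\beta_p\ll\frac{R^4}{p^2}.
$$
The product $\prod_p(1+\alpha_p+\beta_p)e^{-\alpha_p}$ is $1+O(R^4/P)$ if $R^8\le P$. It is always at most $e^{CR^8}$ in absolute value, because $|1+w|\le\exp(\re w+\frac12|w|^2)$. After enlarging $C$ it is $1+O(P^{-1}e^{CR^8})$ in all cases.

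If $\chi_i=\chi_{i'}=\chi_D$, Mertens' estimates give
$$
\sum_{p\in\mathcal P}\chi_i\chi_{i'}(p)p^{-1-s_i-s_{i'}}=V_D+O(\log(1+\eta\Xi)).
$$
If the characters differ, split the sum at $\exp(\sqrt{\log K})$. Use $p^{-s}=1+O(|s|\log p)$ below this point and Siegel--Walfisz above it. The sum is $\Lambda_{D,D'}+O(P^{-1}+\min\{V,\Xi(\log K)^{-\frac12}\})$, and the minimum is again $O(\log(1+\eta\Xi))$.

The expectation is therefore the exponential of the main terms times $1+O(\theta e^{CR^8}\Xi^{CR^2})$. We integrate over the $\xi_i$, using $\int\widehat W=1$ and $\int|\widehat W(\xi)|(1+|\xi|)^{CR^2}d\xi\le e^{O(R^3)}$. The identity $\sum_i\binom{z_i}2+\sum_{i<i'}z_iz_{i'}=\binom{\sum z_i}2$ completes the proof.
\end{proof}

For $\log^{-3}K\le T\le\log^3K$ and $|c|\le1$ define the real quantities
$$
A_D(c)=\frac1{2\pi i}\int_{(c)}N_D(z)T^{-z}e^{z^{10}}\frac{dz}z\quad\big(|c|\ge\tfrac14\big),\qquad B_D=\frac1{2\pi i}\int_{(c)}N_D(z)T^{-z}e^{z^{10}}dz.
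$$
On these lines $\re(c+i\tau)^{10}=-\tau^{10}+O(1+\tau^8)$, so $B_D$ does not depend on $c$. The coefficient of $\lambda(n)$ in either is $\ll(\log K)^{O(1)}\omega(n)!\,n^{-\frac12}$, and $\omega(n)!\le n\le K^{\frac1{50}}$. Hence every product of at most four of them is short.

Let $\mathcal I$ be $A_D(c)$ or $B_D$, let $r\in\{0,2\}$ and $j\in\{2,4\}$, and put $a=r+jc$. We apply \eqref{eq:transfer} and Lemma \ref{lem:euler}. For $Z=a+it$ we have $\re\binom Z2=\binom a2-\frac{t^2}2$, so the integral over $t$ gives a factor $V^{-\frac12}$. The remaining integrals converge because of $e^{z^{10}}$. Thus
\begin{equation}\label{eq:key}
\BE\,\widetilde L_D^{\,r}\,\mathcal I^j\ll T^{r-a}e^{\binom a2V_D}V^{-\frac12},
\end{equation}
where the constant depends on $\eta$ only if $r=2$.

\begin{prop}\label{prop:dev}
Take $P=2$ and $\eta=\frac1{100}$. For $|D|\le\log^2K$, $T>0$ and $\frac12\le a\le\frac32$ we have
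$$
\BP(L_D>T)\ll T^{-a}e^{\binom a2V_D}V^{-\frac12}.
$$
\end{prop}
\begin{proof}
We may replace $L_D$ by $\widetilde L_D$. The bound is trivial for $T<\log^{-3}K$, and it follows from $\BE\,L_D^2\ll\log K$ for $T>\log^3K$. Otherwise $A_D(\frac a2)-A_D(\frac a2-1)=N_D(0)=1$ by the residue theorem. So for every form
$$
\mathbf 1_{\widetilde L_D>T}\le2A_D(\tfrac a2)^2+2T^{-2}\widetilde L_D^2A_D(\tfrac a2-1)^2.
$$
Now apply \eqref{eq:key} to both terms.
\end{proof}

The choices $a=1\pm V^{-\frac12}$ give, for all $x>0$,
\begin{equation}\label{eq:window}
\BP(Y_D>x)\ll\frac1{x|D|\sqrt V}\exp\Big(-\frac{|\log(x|D|)-\frac V2|}{\sqrt V}\Big).
\end{equation}
Summing over $D$ and using \eqref{eq:largeD} we conclude that
\begin{equation}\label{eq:upper}
\BP(\CM>x)\ll x^{-1}\qquad(x\ge1).
\end{equation}

\subsection{Lower bounds}

\begin{prop}\label{prop:lower}
We have $\BP(\CM>x)\gg x^{-1}$ for $1\le x\le(\log K)^{\frac14}$, and
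$$
\lim_{x\to0}\ \liminf_{K\to\infty}\BP(\CM>x)=1.
$$
\end{prop}

\begin{proof}
Fix $P$ and $\eta$ with $\theta$ small, and fix a large constant $M$. Let $(\log K)^{-\frac13}\le x\le(\log K)^{\frac13}$, and let $\CD$ be the set of $D$ with $|\log(x|D|)-\frac V2|\le\sqrt V$. Then $\sum_{D\in\CD}|D|^{-1}\asymp\sqrt V$. Define $B_D$ with $T=Mx|D|$, and put
$$
S=\sum_{D\in\CD}\frac{\widetilde L_D}{x|D|}B_D^2,\qquad S'=\sum_{D\in\CD}B_D^2.
$$
Let $\mathcal A$ be the event that $\widetilde L_D>x|D|$ for some $D\in\CD$. Outside $\mathcal A$ we have $S\le S'$. By Cauchy--Schwarz,
\begin{equation}\label{eq:PZ}
\BE\,S-\BE\,S'\le\BE\,S\mathbf 1_{\mathcal A}\le\big(\BP(\mathcal A)\,\BE\,S^2\big)^{\frac12}.
\end{equation}
We use \eqref{eq:key} with $(r,j,c)=(0,2,\frac12)$ and $(2,4,-\frac14)$, so that $a=1$ in both cases. This gives
$$
\BE\,S'\ll\frac1{Mx},\qquad\sum_{D\in\CD}\frac{\BE\,\widetilde L_D^2B_D^4}{x^2D^2}\ll_\eta\frac Mx.
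$$
For the first moment take $c=0$. By \eqref{eq:transfer} and Lemma \ref{lem:euler} we have $\BE\,\widetilde L_DB_D^2=m_D+O(\theta V^{-\frac12})$, where
$$
m_D=\frac1{2\pi^2}\iint e^{it(\frac{V_D}2-\log T)-\frac{V_Dt^2}2}e^{-\tau^{10}-(t-\tau)^{10}}d\tau\,dt.
$$
Substituting $t=t'/\sqrt V$ shows that $\sqrt V\,m_D=c_0\exp(-(\log T-\frac V2)^2/2V)+o(1)$ with an absolute $c_0>0$. Hence $m_D\asymp V^{-\frac12}$ and $\BE\,S\asymp x^{-1}$.

Now let $D\ne D'$, again with $c=0$. If $|\Lambda_{D,D'}|\le P^{-\frac18}$, then \eqref{eq:transfer} and Lemma \ref{lem:euler} give
$$
\BE\,\widetilde L_DB_D^2\,\widetilde L_{D'}B_{D'}^2=(1+O(\theta))m_Dm_{D'}.
$$
Suppose instead that $|\Lambda_{D,D'}|>P^{-\frac18}$. By Siegel's theorem we still have $\Lambda_{D,D'}=o(V)$. With $Z=1+it$ and $Z'=1+it'$ we have $\re ZZ'=1-tt'$, and the term $\Lambda_{D,D'}tt'$ is absorbed by the two Gaussian factors. So the expectation is
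$$
\ll V^{-1}L^{(P)}(1,\chi_D\chi_{D'})\ll V^{-1}P^{\frac14}|L^{(P)}(1,\chi_D\chi_{D'})-1|^2.
$$
As $\log|D|\sim\log|D'|\to\infty$, Lemma \ref{lem:burgess} applies on dyadic ranges of $D'$. It shows that these pairs contribute $O(P^{-\frac14}x^{-2})$ to $\BE\,S^2$. Altogether
$$
\BE\,S^2\le(1+O(\theta))(\BE\,S)^2+O_\eta(M/x),
$$
and \eqref{eq:PZ} gives
$$
\BP(\mathcal A)\ge\frac{1-O(M^{-1})}{1+O(\theta)+O_\eta(Mx)}.
$$
On $\mathcal A$ we have $\CM\gg_Px$. With $P,\eta,M$ fixed this proves the first claim. For the second, choose $\theta$ and $M^{-1}$ small and then let $x\to0$.
\end{proof}

\subsection{Conclusion}

Let $\BP'$ be the probability measure which gives $f$ a mass proportional to $\Phi(\kappa/K)/(2\kappa-1)$. Its density with respect to $\BP$ is $\CL/\BE\CL$. There are $\frac\kappa6+O(1)$ forms of each weight, so $\BE\CL\to\frac{\pi^2}6$. By Proposition \ref{prop:known} and H\"older's inequality, every event $\mathcal A$ satisfies
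\begin{equation}\label{eq:weights}
\BP(\mathcal A)^{1+\epsilon}\ll_\epsilon\BP'(\mathcal A)\ll_\epsilon\BP(\mathcal A)^{1-\epsilon}.
\end{equation}
We pass from $\BP'$ to the counting measure on $\CB_K$ by treating both parities and letting $\Phi(t)/t$ majorise or minorise the indicator function of $[1,2]$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
By \eqref{eq:sigma} and \eqref{eq:reduce},
$$
\frac{\CM}{\CL}\ll\frac{\|f\|_\infty^2}{\sqrt k}\ll\frac{\CM+\CR^2+K^{-1}}{\CL}.
$$
Proposition \ref{prop:known} gives $\BP(\CL^{\pm1}>t)\ll_At^{-A}$ for every $A$, and Proposition \ref{prop:bulk} gives $\BP(\CR^2>t)\ll t^{-2}$. The first assertion now follows from \eqref{eq:upper}, Proposition \ref{prop:lower} and \eqref{eq:weights}. So does the second, once we discard the forms with $\CL\notin[x^{-\epsilon},x^\epsilon]$. Here we may assume that $\epsilon$ is small and, by monotonicity, that $x\ge x_0(\epsilon)$.
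\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Propositions \ref{prop:bulk} and \ref{prop:lower}, $(\CR^2+K^{-1})/\CM\to0$ in probability. The asymptotic formula then follows from \eqref{eq:reduce}.

In the second assertion, the range $N\ge K^{\frac13}$ is covered by Proposition \ref{prop:bulk}. For $N<K^{\frac13}$ at most one term $n=|D|m^2$ matters. It satisfies $|\log n-\frac V2|\ge\frac\psi2\sqrt V$ and $c(n)^2/n\ll Y_D/m$. By \eqref{eq:largeD} and \eqref{eq:window}, the maximum of $Y_D$ over $|D|\le K^{\frac12}$ with $|\log|D|-\frac V2|\ge\frac\psi4\sqrt V$ tends to $0$ in probability. For the other $D$ we have $m\ge\exp(\frac\psi8\sqrt V)$, and \eqref{eq:upper} applies. Since $\CL^{-1}$ is bounded in probability, the assertion follows from \eqref{eq:sigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By \eqref{eq:reduce}, Proposition \ref{prop:bulk} and $\BE\CL\to\frac{\pi^2}6$, it suffices to show that $\BE\,\CM\sim\frac3{\pi^2}\bar\rho\,V$.

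As $L_D\ge0$, we may approximate $\rho_D$ uniformly by polynomials in $\lambda(2)$. Proposition \ref{prop:moments} then gives $\BE\,\rho_DL_D=2\,\ST\,\rho_DL_{D,2}(0)+o(1)$, uniformly in $D$. The admissible $D$ have density $\frac3{\pi^2}$, and each value of $\chi_D(2)$ occurs for a third of them. So for small fixed $\epsilon>0$ and $D_\pm=e^{(\frac12\pm\epsilon)V}$ we have
\begin{equation}\label{eq:mean}
\sum_{|D|\le D_\pm}\BE\,Y_D\sim\frac3{\pi^2}\bar\rho\,(1\pm2\epsilon)V.
\end{equation}
Proposition \ref{prop:dev} with $a=1+\epsilon$ gives $\sum_{D_+<|D|\le\log^2K}\BP(Y_D>x)\ll_\epsilon x^{-1-\epsilon}$. With \eqref{eq:largeD} this yields $\BE\,\CM\le\sum_{|D|\le D_+}\BE\,Y_D+O_\epsilon(1)$.

For the lower bound restrict all sums to $|D|,|D'|\le D_-$. Then
$$
\CM\ge\sum_DY_D-\sum_DY_D\mathbf 1_{Y_D\le V^3}-V^{-3}\sum_{D\ne D'}Y_DY_{D'}.
$$
The second sum has expectation at most $\sum_D\int_0^{V^3}\BP(Y_D>x)\,dx$. This is $o(1)$ by Proposition \ref{prop:dev} with $a=1-\epsilon$. The last term has expectation $O(1)$, because $\BE\,L_DL_{D'}=4L(1,\chi_D\chi_{D'})+o(1)\ll V$. We conclude with \eqref{eq:mean} and $\epsilon\to0$.
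\end{proof}

\end{document}
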